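\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{problem}[proposition]{Problem}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\pidown}{\pi_\downarrow}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Heart}{\mathcal{H}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tT}{\widetilde{T}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Wall}{Wall}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}
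\DeclareMathOperator{\coker}{coker}

\title{Sortable elements beyond Coxeter elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 20F55; Secondary 06B10, 13F60, 16G20}

\begin{abstract}
Reading and Speyer attached to each Coxeter element $c$ of a Coxeter system $(W,S)$ a projection of the weak order onto the $c$-sortable elements, and described its fibers by explicit inequalities.
We extend their theorem by replacing the Coxeter element with an arbitrary finite subset $X$ of $S\times\ZZ$, called a window.
For every $W$ of finite rank and every window, each element of $W$ lies above a unique maximal $X$-sortable element, and the resulting projection defines a lattice congruence on every interval.
Each fiber is convex, and the graded normal vectors of its walls are linearly independent in $\RR^X$.
Inequalities for the fiber are computed from a reduced word by quiver mutation.
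For acyclic windows, the cones obtained form a fan, even outside the Tits cone, which is part of a linear section of a $g$-vector fan.
The window $S\times\set{0}$ gives the Cambrian congruence, and the windows $S\times\set{0,\ldots,k-1}$ extend Pilaud's $k$-twist congruences from the symmetric group to all Coxeter groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Sortable elements were introduced by Reading for finite Coxeter groups (see \cite{Rsort}) and were carried to arbitrary Coxeter groups by Reading and Speyer \cite{RS}.
The central object of \cite{RS} is the map $\pidown^c$, which sends $w\in W$ to the largest $c$-sortable element below $w$ in the weak order.
Reading and Speyer prove that this element exists and that $\pidown^c$ respects the order and the lattice operations.
They also prove that each fiber consists of the chambers in a simplicial cone, whose normal vectors are read from a reduced word \cite[Theorems~6.1, 6.3 and~7.3, Corollary~6.2]{RS}.

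In this paper we prove such a theorem for a much larger family of projections.
A Coxeter element occupies one position in each row of the array $S\times\ZZ$, and we allow any finite set of positions in its place.
In the symmetric group, this produces every lattice congruence of the weak order.
In an arbitrary Coxeter group it produces, among others, a decreasing sequence of congruences which starts at the Cambrian congruence and has trivial intersection.
The fibers may be infinite and need not be simplicial, so the main task is to control their walls.
The linear independence found in \cite{RS} survives once each root is replaced by a graded lift.

\subsection{Summary of results}\label{summary}
Let $(W,S)$ be a Coxeter system of finite rank $n$.
For $s\neq t$ put $\gamma_{st}=2\cos(\pi/m(s,t))$, so that $\gamma_{st}=2$ when $m(s,t)=\infty$.
Let $V$ be the standard reflection representation, with simple roots $\alpha_s$, and let $D\subset V^*$ be the dominant chamber.

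Fix integers $\epsilon(s,t)$, for $s\ne t$, with $\epsilon(s,t)+\epsilon(t,s)=1$.
Define $\RR[q^{\pm1}]$-linear operators on $V[q^{\pm1}]$ by
\[T_s\alpha_s=-q\alpha_s,\qquad T_s\alpha_t=\alpha_t+\gamma_{st}\,q^{\epsilon(t,s)}\alpha_s\quad(t\ne s).\]
They satisfy the braid relations, so $T_w$ is defined for each $w\in W$.
An \newword{edge} is a cover relation $w\lessdot ws$ of the weak order.
Its \newword{label} is $b(w,s)=T_w\alpha_s$, which becomes the root $w\alpha_s$ at $q=1$.

The basis vectors $q^d\alpha_s$ are indexed by the \newword{positions} $(s,d)\in P=S\times\ZZ$.
A \newword{window} is a subset $X\subseteq P$, and $\RR^X$ is the span of the corresponding basis vectors.
A \newword{fitted label} of the edge $w\lessdot ws$ is a vector $q^db(w,s)$, with $d\in\ZZ$, which lies in $\RR^X$.
The edge \newword{fits} in $X$ if it has a fitted label.
An element $v$ is \newword{$X$-sortable} if every edge going down from $v$ fits in $X$.

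The basic example comes from a Coxeter element $c=s_1\cdots s_n$.
Let $\epsilon_c(s_i,s_j)$ be $1$ for $i<j$ and $0$ for $i>j$.
When $\epsilon=\epsilon_c$ and $X=S\times\set{0,\ldots,k-1}$, we speak of \newword{$(c,k)$-sortable} elements.
The $(c,1)$-sortable elements are exactly the $c$-sortable elements (Proposition~\ref{recursion}).

\begin{theorem}\label{projection}
Let $X$ be any window.
For each $w\in W$ there is a unique maximal $X$-sortable element $\pidown^X(w)$ below $w$.
The map $\pidown^X$ is order preserving, and its fibers restrict to a lattice congruence on each interval $[e,w]$.
If $A\subseteq W$ has an upper bound, then $\pidown^X(\bigvee A)=\bigvee\pidown^X(A)$.
If $A$ is nonempty, then $\pidown^X(\bigwedge A)$ is the meet of $\pidown^X(A)$ in the poset of $X$-sortable elements.
\end{theorem}

Theorem~\ref{projection} is elementary.
The main results are the next two theorems, which describe the fibers.
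Let $v$ be $X$-sortable.
A \newword{boundary edge} of the fiber over $v$ is an edge with exactly one end in the fiber.
Let $\Wall_X(v)$ be the set of all fitted labels of all boundary edges, taken with a minus sign when it is the upper end that lies in the fiber.
For $\kappa\in V[q^{\pm1}]$, write $\bar\kappa\in V$ for its value at $q=1$.

\begin{theorem}\label{walls}
Let $X$ be any window and let $v$ be $X$-sortable.
Then $\Wall_X(v)$ is a linearly independent subset of $\RR^X$, and $\pidown^X(w)=v$ if and only if
\[wD\subseteq\set{x\in V^*:\br{x,\bar\kappa}\ge0\text{ for all }\kappa\in\Wall_X(v)}.\]
In particular, if $X$ is finite then every fiber is cut out by at most $|X|$ reflecting hyperplanes.
\end{theorem}

For a Coxeter element, the bound is the number $n$ of \cite{RS}.
Section~\ref{four walls} gives a fiber bounded by $|X|>n$ distinct hyperplanes.

The last theorem computes inequalities for the fiber from a reduced word for $v$.
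Draw an arrow $(s,d)\to(t,d+\epsilon(s,t))$ whenever $m(s,t)\ge3$, and call $X$ \newword{acyclic} if it contains no oriented cycle of these arrows.
The windows which define $(c,k)$-sortable elements are acyclic.

Suppose for the moment that $X$ is finite and acyclic and that every $\gamma_{st}$ is an integer.
Form a quiver on $X$ by giving the arrows above multiplicity $\gamma_{st}$ and adding one arrow $(s,d+1)\to(s,d)$ whenever both ends are in $X$.
Let $\omega$ be the skew-symmetric form whose value on the basis vectors at $p$ and $p'$ is the number of arrows $p\to p'$ minus the number of arrows $p'\to p$.
To \newword{mutate} a basis at a member $\lambda$ with nonnegative entries is to make the replacements
\begin{equation}\label{mutation}
\lambda\mapsto-\lambda,\qquad\kappa\mapsto\kappa+\max(\omega(\kappa,\lambda),0)\,\lambda\quad(\kappa\ne\lambda).
\end{equation}
Start with the standard basis of $\RR^X$ and follow a reduced word from $e$ to $v$.
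At each edge, mutate at its fitted labels $q^db$, in order of decreasing $d$.
For a general Coxeter group and a general finite window, the same procedure is carried out on an explicit finite quiver lying over $X$, defined in Section~\ref{mutation sec}.

\begin{theorem}\label{explicit}
Let $W$ be any Coxeter group of finite rank, let $X$ be any finite window and let $v$ be $X$-sortable.
The procedure is well defined, and the basis $C(v)$ which it produces is independent of the reduced word.
Moreover, $\pidown^X(w)=v$ if and only if $wD$ is contained in
\[\Cone(v)=\set{x\in V^*:\br{x,\bar\kappa}\ge0\text{ for all }\kappa\in C(v)}.\]
If $X$ is acyclic, then the cones $\Cone(v)$ and their faces form a fan in $V^*$.
\end{theorem}

The precise statements are Proposition~\ref{procedure}, Theorem~\ref{fibers} and Corollary~\ref{fan}.
Part~I proves Theorem~\ref{projection}, and Part~II proves Theorems~\ref{walls} and~\ref{explicit} using graded modules over a preprojective algebra.
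Section~\ref{examples} contains examples, including a worked instance of the procedure.

\subsection{Earlier work}
The theory of \cite{RS} has been extended in several directions.
Reading and Speyer treated orientations of the Coxeter diagram with cycles \cite{RScycles}.
For acyclic exchange matrices, they proved that the Cambrian cones are $g$-vector cones and form a fan \cite{RSframe}.
Theorem~\ref{explicit} is modeled on that result, and \eqref{mutation} is their Transition condition.
In affine type $A$, sortability has been extended from group elements to biclosed sets \cite{AY,BD}.

The closest precedent for our congruences is Pilaud's $k$-twist congruence on the symmetric group, with its Cambrian variants \cite{Pilaud}.
Bergeron, Cartier, Ceballos and Pilaud \cite{BCCP} conjecture an extension, by way of subword complexes, to intervals in finite Coxeter groups.
We do not address their conjectures.
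Our congruences are defined differently and live on the whole of a possibly infinite group.

Most of the tools are borrowed.
The operators $T_s$ give the reflection representation of the Hecke algebra \cite{CIK}; for their relation to graded preprojective algebras see \cite{FM}.
The modules that we attach to edges are graded versions of the shard modules of \cite{DST}.
The idea of obtaining Cambrian and other congruences by restricting torsion classes to a quotient of a preprojective algebra appears in \cite{DIRRT,MT}.
Unfolding goes back to Lusztig \cite{Lusztig}, and the tensor product form that we use is that of \cite{HengLicata}.
Quivers and potentials like those of Section~\ref{mutation sec} were studied by Hernandez and Leclerc \cite{HL}, and in finite type a braid group action is used in \cite{GHL} to compute $g$-vectors for the infinite versions of these quivers.

\subsection{Future directions}
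Two statements of \cite{RS} do not extend to windows.
A meet in $W$ of sortable elements need not be sortable, and only half of the bijection between $c$-sortable and $scs$-sortable elements survives for $k\ge2$.
(See Proposition~\ref{recursion} and Section~\ref{examples}.)
We leave open whether the unfolding in Theorem~\ref{explicit} can be avoided.

\begin{problem}
Let $X$ be finite and acyclic.
When the $\gamma_{st}$ are not integers, does the procedure of Section~\ref{summary}, run directly on $\RR^X$ with real multiplicities, still describe the fibers?
\end{problem}

\bigskip
\centerline{\large\sc Part I: Windows and their projections}

\section{Polygons in the weak order}\label{polygon sec}

In this section we collect the lattice theory that we need.
For basic facts on Coxeter groups we refer to \cite{BB}.
The symbol $\le$ denotes the right weak order.
The \newword{root} of an edge $w\lessdot ws$ is $w\alpha_s$, its \newword{hyperplane} is $(w\alpha_s)^\perp\subset V^*$, and its \newword{panel} is the relative interior of $wD\cap wsD$.
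In the standard representation, proportional positive roots are equal.

A \newword{polygon} is a coset $zW_{\set{s,t}}$ with $m=m(s,t)$ finite.
It is an interval whose Hasse diagram is a $2m$-gon, with two \newword{bottom} edges, two \newword{top} edges and $2m-4$ \newword{side} edges.
The bottom edge of one maximal chain is opposite to the top edge of the other.
Two edges with the same upper end are the top edges of a polygon.
Two edges in $[e,w]$ with the same lower end are the bottom edges of a polygon contained in $[e,w]$.

Call a set $K$ of edges \newword{closed} if the following holds in every polygon: a bottom edge is in $K$ if and only if the opposite top edge is in $K$, and in that case all side edges are in $K$.
The \newword{classes} of $K$ are the connected components of the graph with vertex set $W$ and edge set $K$.
For finite $W$ the next proposition is well known; see \cite{Rregions}.

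\begin{proposition}\label{closed}
Let $K$ be closed.
\begin{enumerate}
\item[(i)] The class of $w$ has a least element $\pi(w)$, and every maximal descending path in $K$ from $w$ ends there.
The map $\pi$ is order preserving, and an edge with both ends in one class belongs to $K$.
\item[(ii)] The classes restrict to a lattice congruence on each interval $[e,w]$.
\item[(iii)] A class $G$ lies on one side of the hyperplane of each of its boundary edges.
Every element outside $G$ is separated from $G$ by one of these hyperplanes.
\end{enumerate}
\end{proposition}

\begin{proof}
Two edges of $K$ with the same upper end lie in a polygon all of whose edges are in $K$.
By induction on $\ell(w)$, all maximal descending paths in $K$ from $w$ therefore end at the same element $\pi(w)$.
Thus $\pi$ is constant on each class, and its value is the least element of the class.

We claim that $\pi(x)<\pi(y)$ for every edge $x\lessdot y$ not in $K$, and argue by induction on $\ell(y)$.
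The claim is clear if $\pi(y)=y$.
Otherwise some edge $y'\lessdot y$ is in $K$.
Consider the polygon with these two top edges, and let $z\lessdot z'$ be the bottom edge of the chain through $y'$.
This edge is opposite to $x\lessdot y$, so it is not in $K$.
All edges of the polygon other than $z\lessdot z'$ and $x\lessdot y$ are in $K$.
Hence $\pi(x)=\pi(z)<\pi(z')=\pi(y)$, and (i) follows.

By (i), the intersection of a class with $[e,w]$ is connected in $K$ and is order convex.
The argument above, applied upside down inside $[e,w]$, shows that a nonempty such intersection has a greatest element, and that passing to the greatest element is order preserving.
A partition of a finite lattice into intervals, for which both projections are order preserving, is a lattice congruence \cite[Proposition~9-5.2]{Rregions}.
This is (ii).

Suppose $G$ contains a path of $m$ consecutive edges of a polygon with $2m$ edges.
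The path uses one edge from each opposite pair, and its edges are in $K$, so the whole polygon lies in $G$.
Now join $y,y'\in G$ by a path in $G$, and read the path as a word for $y^{-1}y'$.
By Tits' theorem \cite[Theorem~3.3.1]{BB}, this word can be turned into any reduced word for $y^{-1}y'$ by braid moves and deletions of factors $ss$.
These operations keep the path in $G$, so $G$ contains every shortest path from $y$ to $y'$.

If the hyperplane between $y$ and $ys$ separates $y$ from $y'$, then some shortest path from $y$ to $y'$ passes through $ys$, so $ys\in G$.
This proves the first assertion of (iii).
For the second, take a shortest path from an element of $G$ to $w\notin G$.
It contains a boundary edge, and it crosses the hyperplane of that edge only once.
\end{proof}

\section{Graded roots and the projection $\pidown^X$}\label{graded sec}

In this section we prove Theorem~\ref{projection} and the following proposition, which connects windows to \cite{RS}.

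\begin{proposition}\label{recursion}
Let $c$ be a Coxeter element and let $s$ be initial in $c$.
\begin{enumerate}
\item[(i)] For $k\ge1$, an element $v\ge s$ is $(c,k)$-sortable if and only if $sv$ is $(scs,k)$-sortable.
\item[(ii)] An element is $(c,1)$-sortable if and only if it is $c$-sortable.
\end{enumerate}
\end{proposition}

Both rest on a computation in rank two.

\begin{lemma}\label{labels}
The operators $T_s$ satisfy the braid relations, and labels have the following properties.
\begin{enumerate}
\item[(i)] Every label has nonnegative coefficients in the basis $\set{q^d\alpha_s}$.
\item[(ii)] Let $b$ and $b'$ be the labels of the bottom edges of a polygon.
Each top edge has the label of the opposite bottom edge, up to a power of $q$.
Each side edge has a label $\mu q^db+\mu'q^{d'}b'$ with $\mu,\mu'>0$.
\item[(iii)] An edge whose root is a simple root $\alpha_r$ has label $q^d\alpha_r$ for some $d$.
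\end{enumerate}
\end{lemma}

\begin{proof}
Fix $s\ne t$ and put $m=m(s,t)$.
Let $[j]=\sin(j\pi/m)/\sin(\pi/m)$, or $[j]=j$ if $m=\infty$, so that $[j+1]=\gamma_{st}[j]-[j-1]$.
Put $u=q^{1/2}$, $\alpha'_s=\alpha_s$ and $\alpha'_t=u^{2\epsilon(s,t)-1}\alpha_t$.
Then $T_s\alpha'_t=\alpha'_t+\gamma_{st}u\alpha'_s$ and $T_t\alpha'_s=\alpha'_s+\gamma_{st}u\alpha'_t$.
Write $r_1r_2r_3\cdots$ for the word $sts\cdots$.
Induction on $j$ gives
\begin{equation}\label{dihedral}
T_{r_1}\cdots T_{r_{j-1}}\alpha'_{r_j}=[j]\,u^{j-1}\alpha'_s+[j-1]\,u^{j-2}\alpha'_t,
\end{equation}
together with the same formula with $s$ and $t$ exchanged.

Suppose $m$ is finite.
By \eqref{dihedral} with $j=m$ and $j=m+1$, both alternating products of $m$ operators send $\alpha'_{r_m}$ to $-u^m\alpha'_t$ and $\alpha'_{r_{m+1}}$ to $-u^m\alpha'_s$.
Over the field $\RR(u)$, the vectors fixed by both $T_s$ and $T_t$ form a complement to the span of $\alpha_s$ and $\alpha_t$, because $(1+q)^2-\gamma_{st}^2q\ne0$.
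This proves the braid relation.
Applying $T_z$ to \eqref{dihedral}, where $z$ is the bottom of a polygon, gives (ii).

We prove (i) and (iii) for an edge $w\lessdot ws$ by induction on $\ell(w)$, the case $w=e$ being trivial.
Choose $t\in S$ with $wt<w$, and let $z$ be the shortest element of $wW_{\set{s,t}}$.
Then $\ell(z)<\ell(w)$, and \eqref{dihedral} gives $b(w,s)=\mu q^db(z,s)+\mu'q^{d'}b(z,t)$ with $\mu,\mu'\ge0$.
This proves (i).
If $w\alpha_s$ is simple, then it is not a positive combination of the distinct positive roots $z\alpha_s$ and $z\alpha_t$.
So one of $\mu,\mu'$ is $0$, the other is $1$, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{projection}]
Let $K$ be the set of edges which do not fit in $X$.
By Lemma~\ref{labels}, a bottom edge of a polygon fits if and only if the opposite top edge fits.
Also, the support of the label of a side edge contains a translate of the support of each bottom label.
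Thus $K$ is closed.

By Proposition~\ref{closed}(i), the $X$-sortable elements are the least elements of the classes of $K$.
If $v\le w$ and $v$ is $X$-sortable, then $v=\pi(v)\le\pi(w)$.
Hence $\pidown^X$ exists and equals $\pi$, and Proposition~\ref{closed} gives the assertions on order and congruences.
A sortable element is below $a$ if and only if it is below $\pi(a)$, and this gives the assertion on meets.
Finally, suppose $A$ is bounded and put $y=\bigvee\pi(A)$.
Then $\pi(y)\ge\pi(a)$ for all $a\in A$, so $\pi(y)=y$.
The congruence property gives $\pi(\bigvee A)=\pi(y)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{recursion}]
The values of $\epsilon$ on commuting pairs play no role, so we may assume $s=s_1$.
The \newword{width} of a label is one more than the difference between its highest and lowest degrees in $q$.
An edge fits in $S\times\set{0,\ldots,k-1}$ exactly when its label has width at most $k$.

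Consider an edge whose upper end is not above $s$, and let $b=\sum_tb_t\alpha_t$ be its label with respect to $\epsilon_c$.
Multiplying both ends on the left by $s$ gives an edge with label $T_sb$.
This vector differs from $b$ only in the coefficient of $\alpha_s$, and
\begin{equation}\label{row}
(T_sb)_s+qb_s=\sum_{t\ne s}\gamma_{st}b_t.
\end{equation}
All terms are nonnegative, so every degree occurring in $(T_sb)_s$ or in $qb_s$ occurs in some $b_t$ with $t\ne s$.
Passing from $\epsilon_c$ to $\epsilon_{scs}$ amounts to replacing the basis vector $\alpha_s$ by $q^{-1}\alpha_s$.
So the label of the original edge with respect to $\epsilon_{scs}$ is, up to a power of $q$, the vector $qb_s\alpha_s+\sum_{t\ne s}b_t\alpha_t$.
It therefore has the same width as $T_sb$.

Let $v\ge s$.
Left multiplication by $s$ matches the edges going down from $sv$ with the edges going down from $v$, except for a possible edge $sv\lessdot v$.
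That edge has root $\alpha_s$, so it has width $1$ by Lemma~\ref{labels}(iii).
This proves (i).

Now let $v\not\ge s$ be $(c,1)$-sortable.
The label $b$ of an edge going down from $v$ is homogeneous, so \eqref{row} forces $b_s=0$.
Thus all cover reflections of $v$ lie in $W_{S\setminus\set{s}}$, and so does $v$, by \cite[Lemma~2.24]{RS}.
Labels of edges in $W_{S\setminus\set{s}}$ can be computed in that subgroup.
Hence an element $v\not\ge s$ is $(c,1)$-sortable if and only if it is an $(sc,1)$-sortable element of $W_{S\setminus\set{s}}$.
Together with (i), this is the recursion on length and rank which characterizes $c$-sortable elements \cite[Proposition~2.29]{RS}.
\end{proof}

\bigskip
\centerline{\large\sc Part II: The fibers of the projection}

\section{Unfolding and semistable modules}\label{module sec}

In this section we realize the labels as weighted dimension vectors of modules.
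The result is Proposition~\ref{semistables}.

\subsection{Unfolding}
An \newword{unfolding} consists of a finite nonempty set $\Omega$, a vector $\delta\in\RR^\Omega$ with positive entries, and $\Omega\times\Omega$ matrices $N^{st}$ of nonnegative integers, for $s\ne t$, such that
\[N^{ts}=(N^{st})^\top\qquad\text{and}\qquad N^{st}\delta=\gamma_{st}\delta.\]

Unfoldings exist.
The adjacency matrix of a path with $m-1$ vertices has the positive eigenvector $(\sin(j\pi/m))_j$, with eigenvalue $2\cos(\pi/m)$.
Let $\Omega$ be the product of the vertex sets of these paths, over the distinct finite values $m\ge4$ of $m(s,t)$, and let $\delta$ be the tensor product of the eigenvectors.
If $m(s,t)$ is one of these values, let $N^{st}$ act as the adjacency matrix on the corresponding factor and as the identity on the others.
If $m(s,t)$ is $2$, $3$ or $\infty$, let $N^{st}$ be $\gamma_{st}$ times the identity.
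When all $\gamma_{st}$ are integers, $\Omega$ is a single point.

Fix any unfolding, and form the graph on $S\times\Omega$ with $N^{st}_{ij}$ links between $(s,i)$ and $(t,j)$.
Let $\tP$ be the quiver with vertex set $S\times\ZZ\times\Omega$ in which each link, with each of its two directions, contributes an arrow
\[(s,d,i)\longrightarrow(t,d+\epsilon(s,t),j)\]
for every $d$.
A vertex $p=(s,d,i)$ has \newword{letter} $s$ and \newword{translate} $p^+=(s,d+1,i)$.
For an arrow $a:p\to p'$, the same link in the other direction gives an arrow $a^*:p'\to p^+$.
Thus $a\mapsto a^*$ is a bijection from the arrows leaving $p$ to the arrows entering $p^+$, and $a^{**}$ is the translate of $a$.
For a window $X$, put $\tX=X\times\Omega$.

Let $\RR^{\tP}$ be the vector space with basis $\set{e_p}$.
Define an invertible linear map $\tT_s$ as follows.
If $p$ has letter $s$, then $\tT_se_p=-e_{p^+}$.
Otherwise $\tT_se_p=e_p+\sum e_{p'}$, where the sum is over the arrows $p\to p'$ such that $p'$ has letter $s$.
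Define linear maps between $\RR^{\tP}$ and $V[q^{\pm1}]$ by
\[\pr(e_{(s,d,i)})=\delta_i\,q^d\alpha_s,\qquad\iota(q^d\alpha_s)=\sum_{i\in\Omega}\delta_i\,e_{(s,d,i)}.\]
The definition of an unfolding gives
\begin{equation}\label{intertwine}
\pr\circ\,\tT_s=T_s\circ\pr,\qquad\tT_s\circ\iota=\iota\circ T_s.
\end{equation}
For $\kappa\in\RR^{\tP}$, let $\bar\kappa\in V$ be the value of $\pr(\kappa)$ at $q=1$.
For $x\in V^*$ we abbreviate $\br{x,\bar\kappa}$ to $x(\kappa)$.

\subsection{Modules}
Order $S$ arbitrarily.
Let $\sgn(a)$ be $1$ if the letter of the tail of $a$ precedes the letter of its head, and $-1$ otherwise.
Paths are composed from right to left.
A \newword{module} is a finite-dimensional nilpotent complex representation of $\tP$ which satisfies, for every vertex $p$, the relation
\[\rho_p=\sum_{a\text{ leaving }p}\sgn(a)\,a^*a=0.\]
These are the nilpotent graded modules over the preprojective algebra of the graph on $S\times\Omega$.
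Write $[M]$ for the dimension vector of $M$, and $x(M)$ for $x([M])$.

A module $M$ is \newword{$x$-semistable} if $x(M)=0$ and $x(U)\le0$ for all submodules $U$.
The $x$-semistable modules form an abelian subcategory.
Its simple objects are called \newword{stable}; they satisfy $x(U)<0$ for all proper nonzero submodules $U$.

\begin{proposition}\label{semistables}
Let $s_1\cdots s_l$ be a reduced word for $w$.
\begin{enumerate}
\item[(i)] If $x$ is in the interior of $wD$, then no nonzero module is $x$-semistable.
\item[(ii)] Let $w\lessdot ws$ be an edge.
There are modules $L_{d,i}$, for $d\in\ZZ$ and $i\in\Omega$, such that for every $x$ in the panel of the edge, the $L_{d,i}$ are stable and every $x$-semistable module is a direct sum of them.
Furthermore $L_{d+1,i}$ is the translate of $L_{d,i}$, and
\[[L_{d,i}]=\tT_{s_1}\cdots\tT_{s_l}\,e_{(s,d,i)}.\]
Each vertex in the support of $L_{d,i}$ is reached from $(s,d,i)$ by a path of length at most $l$.
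\end{enumerate}
\end{proposition}

We call the $L_{d,i}$ the \newword{modules of the edge}.
Their dimension vectors are linearly independent, and \eqref{intertwine} gives
\begin{equation}\label{dimensions}
\pr[L_{d,i}]=\delta_i\,q^db(w,s),\qquad\iota(q^db(w,s))=\sum_{i}\delta_i[L_{d,i}].
\end{equation}
In particular, $L_{d,i}$ is supported in $\tX$ if and only if $q^db(w,s)$ is a fitted label.

The proof uses the reflection functors of \cite{BK}.
Their effect on stability is known \cite{BKT,SY}, and we include the short argument in order to keep track of the grading.

\begin{lemma}\label{reflection}
Suppose $\br{x,\alpha_s}>0$.
There is an equivalence $\Sigma_s$, given by a construction independent of $x$, from the $x$-semistable modules to the $sx$-semistable modules.
It satisfies $[\Sigma_sM]=\tT_s[M]$.
\end{lemma}

\begin{proof}
Let $p$ range over the vertices with letter $s$, and let $N_p(M)$ be the direct sum of the spaces $M_{p'}$ over the arrows $a:p\to p'$.
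The maps $a$ and the maps $\sgn(a)a^*$ give a complex
\[M_p\xrightarrow{\ f_p\ }N_p(M)\xrightarrow{\ g_p\ }M_{p^+}.\]
Suppose that every $f_p$ is injective.
Define $M'=\Sigma_sM$ by keeping the spaces at the other letters and setting $M'_{p^+}=\coker f_p$.
Let $g'_p$ be the projection, and let $f'_{p^+}$ be induced by $f_{p^+}g_p$.
Then $g'_pf'_p=0$ and $f'_{p^+}g'_p=f_{p^+}g_p$.
The second equation says that paths between vertices with letters other than $s$ act as before, so $M'$ is a module.
This construction is an equivalence from the modules with all $f_p$ injective to the modules with all $g_p$ surjective.
Its inverse is defined in the same way, using kernels.
Clearly $[M']=\tT_s[M]$, so $(sx)(M')=x(M)$.

Since $\br{x,\alpha_s}>0>\br{sx,\alpha_s}$, an $x$-semistable module has all $f_p$ injective, and an $sx$-semistable module has all $g_p$ surjective.
It remains to compare submodules of $M$ and $M'$.
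In both directions we keep the spaces at letters other than $s$.

Given $U'\subseteq M'$, put $U_p=f_p^{-1}(N_p(U'))$.
This defines a submodule $U\subseteq M$ with $\dim U'_{p^+}\ge\dim N_p(U)-\dim U_p$, so $(sx)(U')\le x(U)$.
Given $U\subseteq M$, put $U'_{p^+}=g'_p(N_p(U))$.
This defines a submodule $U'\subseteq M'$ with $\dim U'_{p^+}\le\dim N_p(U)-\dim U_p$, so $x(U)\le(sx)(U')$.
Hence $M$ is $x$-semistable if and only if $M'$ is $sx$-semistable.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{semistables}]
Write $x=wy$ with $y\in D$.
In case (i), no nonzero module is $y$-semistable.
In case (ii), the $y$-semistable modules are the direct sums of the simple modules at the vertices $(s,d,i)$.
Each root $s_l\cdots s_{j+1}\alpha_{s_j}$ is positive, and in case (ii) it is different from $\alpha_s$, because $ws>w$.
Thus $\br{s_{j+1}\cdots s_ly,\alpha_{s_j}}>0$ for all $j$, and $\Sigma_{s_1}\cdots\Sigma_{s_l}$ is an equivalence from $y$-semistable to $x$-semistable modules.
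Let $L_{d,i}$ be the image of the simple module at $(s,d,i)$.
Each $\Sigma_{s_j}$ commutes with translation, and it adds to the support only heads of arrows which start in the support.
\end{proof}

\section{The walls of a fiber}\label{wall sec}

In this section we prove Theorem~\ref{walls}, by showing that the modules of the boundary edges of a fiber are simple objects of a single abelian category.

For $x\in V^*$, let $\T_x$ consist of the modules all of whose nonzero quotients $N$ have $x(N)>0$.
Let $\F_x$ consist of the modules all of whose submodules $U$ have $x(U)\le0$.
Then $(\T_x,\F_x)$ is a torsion pair \cite[Section~3.1]{BKT}.
That is, there are no nonzero maps from $\T_x$ to $\F_x$, and every module has a unique submodule in $\T_x$ with quotient in $\F_x$.
The pair restricts to the abelian category $\A_X$ of modules supported in $\tX$.

We use the following theorem of Happel, Reiten and Smal\o\ \cite[Chapter~I, Section~2]{HRS}.
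Let $(\T,\F)$ be a torsion pair in an abelian category $\A$.
Then the complexes $E$ with $H^0(E)\in\T$, $H^{-1}(E)\in\F$ and no other cohomology form the heart of a bounded $t$-structure on $D^b(\A)$.
This abelian category is called the \newword{tilt} of $\A$.
Like any heart of a bounded $t$-structure on $D^b(\A)$, it has the same Grothendieck group as $\A$; the class of $E$ is $[H^0(E)]-[H^{-1}(E)]$.
The finite length argument in the next proof follows an idea used by Asai \cite{Asai}.

\begin{proposition}\label{heart}
Let $G$ be a fiber of $\pidown^X$.
\begin{enumerate}
\item[(i)] All interior points $x$ of chambers $wD$ with $w\in G$ define the same torsion pair $(\T,\F)$ in $\A_X$.
\item[(ii)] The tilt $\Heart$ has finite length, and the classes of its simple objects form a basis of $\ZZ^{\tX}$.
\item[(iii)] Let $L\in\A_X$ be a module of a boundary edge of $G$.
If the lower end of the edge is in $G$, then $L$ is a simple object of $\Heart$ and its proper submodules are in $\F$.
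If the upper end is in $G$, then $L[1]$ is a simple object of $\Heart$ and the proper quotients of $L$ are in $\T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $O$ be the union of the interiors of the chambers of $G$ and the panels of the edges inside $G$.
This set is connected.
Edges inside $G$ do not fit in $X$, so by Proposition~\ref{semistables} no nonzero object of $\A_X$ is semistable at a point $x\in O$.
For such $x$, a nonzero submodule $U$ of an object of $\F_x\cap\A_X$ therefore has $x(U)<0$.
Thus the torsion submodule of a given $M\in\A_X$ is characterized by finitely many strict linear inequalities in $x$.
It is locally constant on $O$, and (i) follows.

Fix $x$ in the interior of a chamber of $G$, and let $y\in V^*$ take the value $1$ on every simple root.
Choose $\eta>0$ such that $x\pm\eta y$ lie in the same open chamber.
By (i), a nonzero $M\in\T$ has $x(M)>\eta\,y(M)\ge\eta\min_i\delta_i$.
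Likewise a nonzero $M\in\F$ has $-x(M)>\eta\min_i\delta_i$.
So the additive function $x$ exceeds a fixed positive constant on every nonzero object of $\Heart$, and $\Heart$ has finite length.
The classes of its simple objects are then a basis of its Grothendieck group.
That group is $\ZZ^{\tX}$, because modules are nilpotent.
This is (ii).

For (iii), suppose that the lower end of the edge is in $G$, and let $x_0$ lie in the panel.
Take $x$ near $x_0$ in the interior of the lower chamber.
Each module of the edge is stable at $x_0$ and has positive value under $x$.
If it lies in $\A_X$, it is therefore in $\T$, and its proper submodules are in $\F$.

By continuity, $x_0$ is nonnegative on $\T$ and nonpositive on $\F$.
Consider an exact sequence $0\to E'\to L\to E''\to0$ in $\Heart$.
Since $x_0(L)=0$, the function $x_0$ vanishes on each cohomology module of $E'$ and $E''$.
These modules are $x_0$-semistable, because $\T$ is closed under quotients and $\F$ under submodules.
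So they are sums of modules of the edge, and they lie in $\T$.
Hence $H^{-1}(E')=H^{-1}(E'')=0$, and the sequence is an exact sequence of $x_0$-semistable modules.
As $L$ is stable, $E'$ or $E''$ is zero.
The other case is the same, with $\T$ and $\F$ exchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{walls}]
Every boundary edge fits in $X$, so the description of the fiber is Proposition~\ref{closed}(iii).

For each $\kappa\in\Wall_X(v)$, choose a boundary edge with label $b$ and an integer $d$ such that $\kappa=\pm q^db$.
By \eqref{dimensions} and Proposition~\ref{heart}, the vector $\iota(\kappa)$ is a positive combination of the classes of the simple objects $L_{d,i}$ or $L_{d,i}[1]$ of $\Heart$, for $i\in\Omega$.
Suppose one simple object occurs for both $\kappa$ and $\kappa'$.
Applying $\pr$ to its class shows that $\kappa'$ is a positive multiple of $\kappa$.
Since $\bar\kappa$ and $\bar\kappa'$ are roots, $\kappa=\kappa'$.
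Thus the vectors $\iota(\kappa)$ are nonzero combinations of disjoint subsets of a basis, so they are linearly independent.
\end{proof}

A boundary edge can be far from $v$.
The next lemma says that its modules are nevertheless controlled by $v$.
It is needed only for windows with cycles.

\begin{lemma}\label{small}
Let $v$ be $X$-sortable, and let $L\in\A_X$ be a module of a boundary edge of the fiber over $v$.
Then $L$ is a quotient or a submodule of a module of one of the $n$ edges incident to $v$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{heart} to the full window $P$, for which the fiber of $v$ is $\set{v}$.
We obtain a torsion pair $(\T_x,\F_x)$ on all modules, where $x$ is interior to $vD$, and a tilt $\Heart'$.
Translation permutes the simple objects of $\Heart'$ freely, and it makes $\ZZ^{\tP}$ a free $\ZZ[q^{\pm1}]$-module of rank $n|\Omega|$.
So there are $n|\Omega|$ orbits of simple objects.
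The edges incident to $v$ supply this many, so every simple object is $L'$ or $L'[1]$ for a module $L'$ of one of these edges.

The pair $(\T_x,\F_x)$ restricts to the pair $(\T,\F)$ of the fiber of $\pidown^X$ over $v$.
Suppose $L\in\T$.
Then $L$ has a simple subobject in $\Heart'$.
There are no nonzero maps $L'[1]\to L$, so we obtain a nonzero map $L'\to L$ with $L'\in\T_x$.
Its image is in $\T_x$, while proper submodules of $L$ are in $\F_x$.
Hence the map is surjective.
If $L\in\F$, then a simple quotient of $L[1]$ gives in the same way an injective map $L\to L'$.
\end{proof}

\section{Mutation and the cones $\Cone(v)$}\label{mutation sec}

In this section we state Theorem~\ref{explicit} precisely and prove it.

Let $Q$ be the quiver obtained from $\tP$ by adding an arrow $z_p:p^+\to p$ for every $p$.
It has no loops or $2$-cycles.
Let $\omega(e_p,e_{p'})$ be the number of arrows $p\to p'$ in $Q$ minus the number of arrows $p'\to p$.
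Let $Y$ be a finite set of vertices which is \newword{acyclic}, meaning that it contains no oriented cycle of $\tP$.
Write $Q_Y$ for the full subquiver of $Q$ on $Y$.

Given a reduced word $s_1\cdots s_l$ for $w$, start with the standard basis of $\ZZ^Y$.
For $j=1,\ldots,l$ in turn, mutate by \eqref{mutation} at each of the vectors
\[\tT_{s_1}\cdots\tT_{s_{j-1}}\,e_{(s_j,d,i)}\qquad(d\in\ZZ,\ i\in\Omega)\]
which lies in $\ZZ^Y$, in order of decreasing $d$.
Ties are broken arbitrarily.
When $\Omega$ is a point and $Y=X$, this is the procedure of Section~\ref{summary}.

\begin{proposition}\label{procedure}
Each vector at which the procedure mutates has nonnegative entries and belongs to the current basis.
The final basis $C_Y(w)$ depends only on $w$, and $x(\kappa)>0$ for all $\kappa\in C_Y(w)$ and all $x$ in the interior of $wD$.
\end{proposition}

Given a finite window $X$ and an $X$-sortable element $v$, we choose $Y$ as follows.
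\begin{enumerate}
\item[(A)] If $X$ is acyclic, take any unfolding and let $Y=\tX$.
\item[(B)] Otherwise, take any unfolding and an integer $r\ge\ell(v)+2$.
Replace the unfolding by the one with index set $\Omega\times\ZZ/r$ in which $(i,h)$ has weight $\delta_i$, and in which $(s,i,h)$ has $N^{st}_{ij}$ links to $(t,j,h+1-2\epsilon(s,t))$.
Define the \newword{height} of the vertex $(s,d,i,h)$ to be $2d+h\in\ZZ/r$.
Let $Y$ be the set of vertices of $\tX$ of nonzero height.
\end{enumerate}
In case (B), every arrow of $\tP$ raises the height by $1$.
So $Y$ is acyclic in both cases.
Put $C(v)=C_Y(v)$, and define $\Cone(v)$ as in Theorem~\ref{explicit}.

\begin{theorem}\label{fibers}
Let $X$ be finite and let $v$ be $X$-sortable.
Then $\pidown^X(w)=v$ if and only if $wD\subseteq\Cone(v)$.
\end{theorem}

Rule \eqref{mutation} is the mutation rule for $c$-vectors in the cluster algebra of $Q_Y$, with the sign convention that it displays.
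The cones dual to the bases of $c$-vectors are the $g$-vector cones \cite{NZ}, and these are the maximal cones of a fan \cite[Theorem~2.13]{GHKK}.
We map $V^*$ linearly to the dual of $\RR^Y$ by $x\mapsto(\kappa\mapsto x(\kappa))$.

\begin{cor}\label{fan}
Let $X$ be finite and acyclic.
The cones $\Cone(v)$ and their faces form a fan in $V^*$.
The map $v\mapsto C(v)$ gives a bijection from the $X$-sortable elements to those maximal $g$-vector cones of $Q_{\tX}$ whose interiors meet the image of the Tits cone.
\end{cor}

We now recall the result on quivers with potential that the proofs use.
A potential is \newword{rigid} if every oriented cycle lies, up to rotation of cycles, in the closed ideal generated by the cyclic derivatives of the potential.
Write $\J$ for the category of finite-dimensional nilpotent representations on which the cyclic derivatives vanish.

\begin{theorem}[Derksen--Weyman--Zelevinsky, Keller--Yang, Nagao]\label{QP}
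Consider a quiver on a finite set $Y$, without loops or $2$-cycles, with a rigid potential.
Let $C$ be obtained from the standard basis of $\ZZ^Y$ by successive mutations \eqref{mutation} at vectors with nonnegative entries.
Then there is a torsion pair $(\T,\F)$ in $\J$ with the following properties.
\begin{enumerate}
\item[(a)] The vectors $[M]$ for $M\in\T$ and $-[M]$ for $M\in\F$ are nonnegative integer combinations of $C$.
\item[(b)] Every element of $C$ is one of these vectors.
\end{enumerate}
\end{theorem}

Indeed, a rigid potential is nondegenerate \cite[Corollary~8.2]{DWZ}.
For a nondegenerate potential, the derived equivalences of \cite{KY} attach to each sequence of mutations a tilt of $\J$ of finite length, whose simple objects have the $c$-vectors as their classes \cite{Nagao}; see also \cite[Section~7.7]{Keller}.
Properties (a) and (b) restate this.

We will use two consequences.
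In both, $\theta$ is a linear functional on $\RR^Y$.
\begin{enumerate}
\item[(c)] If $\theta$ is positive on $C$, then $(\T,\F)$ is the torsion pair $(\T_\theta,\F_\theta)$ in $\J$, and $C$ is determined by $\theta$.
\item[(d)] If $\theta$ is nonnegative on $C$ and vanishes on $\kappa\in C$, then $\kappa$ or $-\kappa$ is the dimension vector of a $\theta$-semistable object of $\J$.
\end{enumerate}
For (c), property (a) gives $\T\subseteq\T_\theta$ and $\F\subseteq\F_\theta$, so the two torsion pairs agree.
The basis $C$ is then the set of indecomposable elements of the monoid generated by the vectors in (a).
For (d), take the object supplied by (b), and apply (a) to its quotients or its submodules.

Equip $Q_Y$ with the potential $\sum_pz_p\rho_p$, omitting all cycles which leave $Y$.

\begin{lemma}\label{rigid}
This potential is rigid.
The objects of $\J$ are the pairs $(M,z)$, where $M$ is a module supported in $Y$ and the maps $z_p:M_{p^+}\to M_p$ commute with the arrows of $\tP$.
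If $x\in V^*$ and $(M,z)$ is $x$-semistable in $\J$, then the module $M$ is $x$-semistable.
\end{lemma}

\begin{proof}
We treat paths which leave $Y$ as zero.
The derivative with respect to $z_p$ is $\rho_p$.
For $a:p\to p'$, the derivative with respect to $a^*$ is $\sgn(a)(az_p-z_{p'}a^{**})$.
If $z_p$ or $a^*$ is not an arrow of $Q_Y$, then the corresponding expression starts or ends outside $Y$, so it is already zero.
This gives the description of $\J$.

Since $Y$ is acyclic, every oriented cycle of $Q_Y$ can be rotated into the form $z_pA$, where $A$ is a path from $p$ to $p^+$.
Let a superscript $-$ denote the inverse of translation.
Modulo the derivatives, $z_pA=A^-z_{p^-}$, and the right side is a rotation of $z_{p^-}A^-$.
Thus each cycle is equivalent to its translate.
Repeating this moves the cycle out of the finite set $Y$, so the potential is rigid.

The class $\T_x$ is closed under quotients and under translation in both directions.
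So $z$ preserves the torsion submodule $U$ of $M$.
If $(M,z)$ is $x$-semistable, then $x(U)\le0$, so $U=0$.
Hence $M\in\F_x$ and $x(M)=0$, as required.
\end{proof}

\begin{lemma}\label{invariant}
The form $\omega$ is invariant under each $\tT_s$.
\end{lemma}

\begin{proof}
Let $E(e_p,e_{p'})$ be $1$ if $p'$ is $p$ or $p^+$, and otherwise minus the number of arrows $p\to p'$ in $\tP$.
Then $\omega(\kappa,\lambda)=E(\lambda,\kappa)-E(\kappa,\lambda)$, and the bijection $a\mapsto a^*$ gives $E(e_p,\lambda)=E(\lambda,e_{p^+})$.
Also $\tT_s\kappa=\kappa-\sum_pE(\kappa,e_p)e_p$, where $p$ ranges over the vertices with letter $s$.
Therefore
\[E(\tT_s\kappa,\tT_s\lambda)-E(\kappa,\lambda)=\sum_pE(\kappa,e_p)\bigl(E(\lambda,e_{p^+})-E(e_p,\lambda)\bigr)=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{procedure}]
We argue by induction along the reduced word, the empty word being trivial.
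Suppose the procedure has reached $w$ with a basis $C$ on which the interior points of $wD$ are positive.
Let $(\T,\F)$ be the torsion pair of Theorem~\ref{QP}.
Let $w\lessdot ws$ be the next edge and let $x_0$ lie in its panel.
Then $x_0$ is nonnegative on $C$.
Put
\[Z=\set{\kappa\in C:x_0(\kappa)=0}.\]
Let $\Lambda$ be the set of those vectors $\lambda_{d,i}=[L_{d,i}]$, for the modules of the edge, which lie in $\ZZ^Y$.
These are the vectors at which we are to mutate.
We claim that $Z=\Lambda$.

Let $\kappa\in Z$.
As a function on $V^*$, the vector $\bar\kappa$ is positive on the interior of $wD$ and vanishes at $x_0$, so it is a positive multiple of $w\alpha_s$.
Thus $-\kappa$ is not a dimension vector, and (d) shows that $\kappa$ is the dimension vector of an $x_0$-semistable object of $\J$.
By Lemma~\ref{rigid} and Proposition~\ref{semistables}, $\kappa$ is a sum of elements of $\Lambda$.

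Conversely, let $\lambda_{d,i}\in\Lambda$.
The object $(L_{d,i},0)$ is stable at $x_0$, so it lies in $\T_x$ for $x$ near $x_0$ in the interior of $wD$.
By (c) and (a), $\lambda_{d,i}$ is a sum of elements of $C$, and these lie in $Z$ because $x_0(\lambda_{d,i})=0$.
So $Z$ and $\Lambda$ are linearly independent sets which generate the same monoid.
This proves the claim.

By Lemma~\ref{invariant}, $\omega(\lambda_{d+1,i},\lambda_{d,i})=1$, and $\omega(\lambda_{d',i'},\lambda_{d,i})=0$ unless $i'=i$ and $d'=d\pm1$.
We mutate in order of decreasing $d$.
When we reach $\lambda_{d,i}$, its neighbors, if they lie in $\Lambda$, are present as $-\lambda_{d+1,i}$ and $\lambda_{d-1,i}$.
Both pair with $\lambda_{d,i}$ to $-1$, so neither is changed.
Hence every mutation is at a member of the current basis.
The resulting basis $C'$ consists of $-\Lambda$ together with the vectors of $C\setminus Z$, each increased by a combination of $\Lambda$.
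The functional $x_0$ is positive on the latter vectors.
Therefore points near $x_0$ in the interior of $wsD$ are positive on all of $C'$.

Suppose that some interior point of $wsD$ is not positive on $C'$.
Then some interior point $x$ is nonnegative on $C'$ and vanishes on one of its members.
By (d) and Lemma~\ref{rigid}, there is a nonzero $x$-semistable module, contrary to Proposition~\ref{semistables}(i).
This completes the induction.
The independence of the reduced word and of the tie-breaking follows from (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fibers}]
Let $G$ be the fiber over $v$.
Each $w\in G$ is reached from $v$ by going up edges which do not fit in $X$.
Since $Y\subseteq\tX$, the procedure makes no mutation at such an edge.
Thus $C_Y(w)=C(v)$, and $wD\subseteq\Cone(v)$ by Proposition~\ref{procedure}.

For the converse, we first show that every boundary edge of $G$ has a module supported in $Y$.
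The edge fits in $X$, so it has a module $L$ supported in $\tX$.
In case (A), we are done.
In case (B), Lemma~\ref{small} and the last assertion of Proposition~\ref{semistables} show that at most $\ell(v)+1<r$ heights occur in the support of $L$.
Adding a constant to the coordinate $h\in\ZZ/r$ is a symmetry of $\tP$ which preserves the relations, the weights and $\tX$.
A suitable symmetry of this kind takes $L$ to a module which avoids height $0$.
The new module is stable on the same panel, so it is again a module of the edge.

Now let $w\notin G$.
By Proposition~\ref{closed}(iii), the hyperplane of some boundary edge separates $w$ from $G$.
Let $y$ be the end of that edge in $G$, and let $L$ be a module of the edge supported in $Y$.
The proof of Proposition~\ref{procedure} shows that $C_Y(y)=C(v)$ contains a vector $\kappa=\pm[L]$.
Then $\bar\kappa$ is normal to the hyperplane and is positive on the interior of $yD$.
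So it is negative on the interior of $wD$, and $wD\not\subseteq\Cone(v)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fan}]
Here $Y=\tX$ does not depend on $v$.
The cones $\Cone(v)$ are the preimages, under one linear map, of cones of a fan, so any two of them meet in a common face.
By Proposition~\ref{procedure}, the interior of the cone dual to $C(v)$ contains the image of the interior of $vD$.
By Theorem~\ref{fibers}, distinct sortable elements give distinct cones.
Finally, suppose that the interior of a maximal $g$-vector cone meets the image of the Tits cone.
Its preimage is open, so it meets the interior of some chamber $wD$.
The cone is then dual to $C_Y(w)=C(\pidown^X(w))$.
\end{proof}

\section{Examples}\label{examples}

In this section we illustrate the results in three cases.
In each, $\Omega$ is a single point.

\subsection{The symmetric group}
Let $W=S_{n+1}$, with $s_j=(j\ \,j+1)$ and $c=s_1\cdots s_n$.
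An edge exchanges two adjacent entries $a<b$ in one-line notation, and its root is $\alpha_a+\cdots+\alpha_{b-1}$.
A module of the edge has dimension one at each of the letters $s_a,\ldots,s_{b-1}$.
It is indecomposable, so consecutive letters are joined by exactly one nonzero arrow.
By stability, the arrow goes from $s_{j-1}$ to $s_j$ exactly when $\alpha_j+\cdots+\alpha_{b-1}$ is negative on the panel, that is, when $j$ stands to the right of the pair $a,b$.
The degree rises by one from $s_{j-1}$ to $s_j$ in this case, and is unchanged otherwise.

So the edge fails to fit in $S\times\set{0,\ldots,k-1}$ exactly when at least $k$ values between $a$ and $b$ stand to its right.
This is Pilaud's $k$-twist congruence \cite{Pilaud}.
The quiver $Q_X$ is a triangulated $n\times k$ grid, which is a quiver for the cluster structure on a Grassmannian \cite{Scott}.
Corollary~\ref{fan} thus exhibits the fan of the $k$-twist congruence as a linear section of a Grassmannian $g$-vector fan.

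In $S_4$, the only elements which are not $(s_1s_2s_3,2)$-sortable are $4123$ and $4132$.
For $c=s_1s_3s_2$, the same analysis shows that every label has width at most $2$, so all $24$ elements are $(c,2)$-sortable.
The number of $(c,k)$-sortable elements therefore depends on $c$.
Hence Proposition~\ref{recursion}(i) cannot in general be completed to a bijection like that of \cite[Theorem~7.4]{RS}.

Up to translation, the support of a label records $a$, $b$ and the side on which each intermediate value stands.
This is the arc of the edge in the sense of \cite{Rarcs}, and containment of supports up to translation is the subarc relation.
By \cite[Section~4]{Rarcs}, a lattice congruence is specified by its set of uncontracted arcs, which is closed under passing to subarcs.
Take $X$ to be a union of widely separated translates of the corresponding supports.
We see that every lattice congruence of the weak order on $S_{n+1}$ comes from a finite window.

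\subsection{A fiber with more than $n$ walls}\label{four walls}
Let $W=S_4$, let $c=s_1s_2s_3$ and let
\[X=\set{(s_1,0),\ (s_2,0),\ (s_2,1),\ (s_3,2)}.\]
The edge $2143\lessdot2413$ has label $\alpha_1+\alpha_2+q\alpha_3$, so it does not fit.
The other four edges incident to its ends do fit.
The fiber over $2143$ is $\set{2143,2413}$, and
\[\Wall_X(2143)=\set{-\alpha_1,\ -q^2\alpha_3,\ \alpha_1+\alpha_2,\ q\alpha_2+q^2\alpha_3}.\]
These four vectors form a basis of $\RR^X$, although the four roots lie in a space of dimension three.
So the bound of Theorem~\ref{walls} is attained.
The elements $4213$ and $2431$ are $X$-sortable, but their meet $2413$ is not.

\subsection{Type $\widetilde A_2$}
Let $S=\set{s_1,s_2,s_3}$ with $m(s_i,s_j)=3$ for $i\ne j$.
Take $c=s_1s_2s_3$, $k=2$ and $v=s_3s_2$.
We start with the six vectors $\alpha_j$ and $q\alpha_j$.
At the edge $e\lessdot s_3$ we mutate at $q\alpha_3$ and then at $\alpha_3$, and obtain
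\[C(s_3)=\set{-\alpha_3,\ -q\alpha_3,\ \alpha_2+q\alpha_3,\ \alpha_1+q\alpha_3,\ q\alpha_1,\ q\alpha_2}.\]
The edge $s_3\lessdot s_3s_2$ has the single fitted label $\alpha_2+q\alpha_3$.
Mutating there gives
\[C(v)=\set{-\alpha_3,\ \alpha_2,\ -\alpha_2-q\alpha_3,\ \alpha_1+q\alpha_3,\ q\alpha_1,\ q\alpha_2}.\]
After redundant inequalities are removed, $\Cone(v)$ has inward normals $\alpha_2$, $\alpha_1+\alpha_3$ and $-\alpha_2-\alpha_3$.
In the affine plane on which $W$ acts, this cone is a half-infinite strip.
The fiber over $v$ consists of the prefixes of $s_3s_2s_1s_3s_2s_1\cdots$ of length at least two.

\end{document}
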